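\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\baselineskip=17pt

\title{The Pell equation and number fields with a small unit}
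\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hooley conjectured that, for each fixed $\alpha>0$, the number of $D\leq x$ for which the fundamental solution of $t^2-Du^2=1$ is at most $D^{1/2+\alpha}$ has order $x^{1/2}(\log x)^2$. We establish the conjectured exponent for every $\alpha$: this number is $x^{1/2+o(1)}$. More generally, there are $O_{n,\eps}(x^{1/2}B^{\eps})$ algebraic units of degree $n$ and height at most $B$ which generate a field of absolute discriminant at most $x$, and the exponent $1/2$ is optimal in every degree. The Diophantine input is Vojta's truncated height inequality for rational points, proved in a recent preprint of OpenAI.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ho}, Hooley asked how often the Pell equation has a small solution. Leaving aside the value of the constant, his conjecture can be put as follows.
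\begin{quotation}
{\em For a positive non-square integer $D$, let $\eta_D=t+u\sqrt D$ be given by the least solution in positive integers of
\begin{equation}\label{eq:pell}
t^2-Du^2=1.
\end{equation}
For every fixed $\alpha>0$, the number $S(x,\alpha)$ of $D\leq x$ with $\eta_D\leq D^{1/2+\alpha}$ is asymptotic to a constant multiple of $x^{1/2}(\log x)^2$.}
\end{quotation}

The power of $x$ here does not depend on $\alpha$. The integers $D=t^2-1$ already supply about $x^{1/2}$ examples, so the conjecture says that allowing $\eta_D$ to be an arbitrarily large fixed power of $D$ produces very few more.

Hooley proved his conjecture for $\alpha\leq 1/2$. In that range one fixes $u$ and counts the $t$ with $t^2\equiv1\pmod{u^2}$, which works because $t$ runs over an interval at least as long as the modulus. Fouvry \cite{F}, Bourgain \cite{Bo} and Xi \cite{X} used incomplete exponential sums to make progress in the range $1/2<\alpha\leq1$. For large $\alpha$ the interval is far shorter than the modulus, and the upper bounds known to us are much weaker than the conjecture. Fouvry and Jouve \cite{FJ} improved on the trivial bound $S(x,\alpha)\leq x$ for $\alpha<5/4$, and Reuss \cite{Re} extended this to $\alpha<5/2$ by the determinant method.

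The same question can be asked in any degree. Let $H(\eta)$ be the largest absolute value of a coefficient of the minimal polynomial of an algebraic integer $\eta$, and let $\Delta_K$ be the discriminant of a number field $K$. For $n\geq2$, put
\[M_n(x,B)=|\{\eta\in\CC:\ \eta\text{ is a unit of degree }n,\ H(\eta)\leq B,\ |\Delta_{\QQ(\eta)}|\leq x\}|.\]
The family $D=t^2-1$ has the following analogue. Define $Y$ by $(4Y)^{n(n-1)}=x$, and consider the integer polynomials
\[T^n+a_1T^{n-1}+\cdots+a_{n-1}T+1,\qquad |a_j|\leq Y^j,\]
which reduce modulo $2$ to a fixed irreducible polynomial of degree $n$ over $\FF_2$. For large $x$ there are $\gg_nY^{n(n-1)/2}$ of them. They are irreducible, and their roots have modulus at most $2Y$, so their discriminants are at most $x$ in absolute value. Therefore
\begin{equation}\label{eq:lower}
M_n(x,B)\gg_nx^{1/2}\qquad\text{for large $x$ and }B\geq x^{1/n}.
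\end{equation}
When $B$ is a large power of $x$, one must also count polynomials whose discriminant is huge but is nearly a square. Our main result says that these do not change the exponent.

\begin{Theorem}\label{MainThm}
Let $n\geq2$ be an integer and let $\eps>0$. For all $x\geq1$ and $B\geq2$,
\[M_n(x,B)\ll_{n,\eps}x^{1/2}B^{\eps}.\]
\end{Theorem}

By \eqref{eq:lower}, the exponent $1/2$ cannot be lowered for any $n$. The case $n=2$ determines the exponent in Hooley's problem.

\begin{Corollary}\label{Hooley}
For every fixed $\alpha>0$ we have $S(x,\alpha)=x^{1/2+o(1)}$.
\end{Corollary}

In higher degree, the bound is smaller than the number of fields known to exist. Call a field of degree $n$ an \textit{$S_n$-field} if its normal closure has Galois group $S_n$.

\begin{Corollary}\label{Fields}
Fix $n\geq3$, $A>0$ and $\eps>0$. Among the $S_n$-fields $K$ with $|\Delta_K|\leq x$, the proportion containing a unit $\eta\neq\pm1$ with $H(\eta)\leq x^A$ is $O_{n,A,\eps}(x^{-1/n+\eps})$.
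\end{Corollary}

These results have two limitations. First, Corollary \ref{Hooley} gives the power of $x$ only. We do not obtain the power of the logarithm, or an asymptotic formula. Second, the proofs use the truncated height inequality conjectured by Vojta in \cite{V2}, whose proof appeared in the December 2026 preprint \cite{O}, accompanied by a Lean formalization. We state the case we need as Theorem \ref{Vojta} and use it as a black box. A reader who prefers not to rely on \cite{O} may regard our results as consequences of Vojta's conjecture for rational points over $\QQ$.

The reason for the same exponent in every degree is the following simple count.

\begin{Lemma}\label{DualCount}
Let $K$ be a number field of degree $n$ and let $R\geq1$. There are $O_n(R^n|\Delta_K|^{1/2})$ elements $\beta\in K$ all of whose conjugates $\beta'$ satisfy
\[|\beta'|\leq R\qquad\text{and}\qquad|\beta'|_p<p\ \text{ for every prime }p.\]
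\end{Lemma}
\begin{proof}
For $\gamma\in\cO_K$, let $\mu(\gamma)$ be the largest modulus of a conjugate of $\gamma$, so that $\mu(\gamma)\geq1$ if $\gamma\neq0$. By Minkowski's second theorem, there are linearly independent $\gamma_1,\ldots,\gamma_n\in\cO_K$ with $\prod_j\mu(\gamma_j)\ll_n|\Delta_K|^{1/2}$. The rational number $\Tr(\gamma_j\beta)$ has $p$-adic absolute value less than $p$ for every $p$, and so it is an integer. Its modulus is at most $nR\mu(\gamma_j)$. These $n$ integers determine $\beta$.
\end{proof}

To connect this lemma with units, we imitate differentiation. If the coefficients of a polynomial depend on a parameter, then the derivative of a root can have a pole only at a ramified point, and the pole has order less than one. These are the local conditions in Lemma \ref{DualCount}. The argument that makes use of this analogy has three parts.

In Section \ref{sec:der} we define the \textit{derivatives} of an integer point. They are integer vectors subject to size and divisibility conditions, and Vojta's inequality shows that non-zero ones exist. Regarding short lattice vectors as derivatives is an idea of Vojta \cite[Chapter 6]{V1}, and Pasten \cite{P} related the $abc$ conjecture to the existence of small derivatives of this kind.

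In Section \ref{sec:count} we prove a counting principle, Theorem \ref{Counting}: up to a logarithm, at most $V$ points have at most $V$ derivatives. This is the main step. We impose a random linear congruence to a prime modulus slightly larger than $V$. For at least half of the points, no non-zero derivative respects the congruence, and we show that each residue class contains only boundedly many such points. The random congruence is borrowed from Valiant and Vazirani \cite{VV}, and sorting points by an auxiliary prime is familiar from Heath-Brown's determinant method \cite{HB}. Uniformity in the congruence comes from fibre powers, as in the work of Caporaso, Harris and Mazur \cite{CHM}.

In Section \ref{sec:units} we show that the derivatives of the minimal polynomial of a unit inject into the set counted in Lemma \ref{DualCount}.

Vojta's inequality has been used for counting before, by McKinnon \cite{M} for rational points on K3 surfaces and in \cite{EC} for elliptic curves. Radomskii \cite{Ra} used it to bound clusters of divisors and of lattice points on circles. For the Pell equation a cluster argument like his is enough, and we give it first, in Section \ref{sec:simple}.

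\section{Notation}

\textit{Asymptotic notation}: We use $\ll$, $\gg$ and $O(\cdot)$ in the usual way, with subscripts listing what the constant may depend on. The symbol $o(1)$ refers to the limit $x\to\infty$. We make no attempt to compute constants.

\textit{Number theoretic notation}: The letter $p$ denotes a prime. The product of the primes dividing $m$ is $\rad(m)$, and the number of divisors of $m$ is $\tau(m)$. We regard $\Qbar$ as a subfield of $\CC$, and for each $p$ we fix an extension to $\Qbar$ of the absolute value with $|p|_p=1/p$. The ring of integers of $K$ is $\cO_K$, and $\Tr$ is the trace to $\QQ$. Number fields are counted up to isomorphism. For $P\in\ZZ^N$ we write $|P|=\max_j|P_j|$.

\textit{Geometric notation}: Varieties and morphisms are defined over $\QQ$. The tangent space of $W$ at $P$ is $T_PW$, and when $W\subseteq\Aff^N$ and $P$ is rational we view it as a subspace of $\QQ^N$. If $X$ is smooth and projective, then $K_X$ is a canonical divisor, and $h_A$ is a logarithmic Weil height attached to a divisor $A$, as in \cite{BG}. If $E$ is a simple normal crossings divisor on $X$, given locally by $z_1\cdots z_q=0$, then $\Omega^1_X(\log E)$ is the vector bundle with local frame $dz_1/z_1,\ldots,dz_q/z_q,dz_{q+1},\ldots,dz_d$. Its determinant is $\cO(K_X+E)$.

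\section{A simple argument for the Pell equation}\label{sec:simple}

This section gives a direct proof of the upper bound in Corollary \ref{Hooley}. The later sections do not depend on it. We use Vojta's inequality on $(\PP^1)^r$, with the points $0,1,\infty$ marked on each factor, in the form recorded in \cite[Proposition 1.1]{Ra}.

\begin{Theorem}[Joint radical inequality]\label{Joint}
Let $r\geq1$ be an integer and let $\kappa\in(0,1)$ be rational. There are a non-zero polynomial $F\in\QQ[z_1,\ldots,z_r]$ and a constant $C$ with the following property. If $a_j>b_j\geq1$ are coprime integers for each $j\leq r$, and $F(a_1/b_1,\ldots,a_r/b_r)\neq0$, then
\[(1-\kappa)\sum_{j=1}^r\log a_j\leq\log\rad\Big(\prod_{j=1}^ra_jb_j(a_j-b_j)\Big)+C.\]
\end{Theorem}

A prime shared by all $r$ triples is counted only once on the right. We can therefore compare $r$ solutions of \eqref{eq:pell} with a nearby one, at a cost which does not grow with $r$.

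\begin{Lemma}\label{Cluster}
Let $0<\eps<1$, $T\geq2$ and $x\geq1$, and let $\cS$ be the set of integers $t\in[T,2T)$ with $\rad(t^2-1)\leq2Tx^{1/2}$. Every interval of length $L=T^{1-\eps}x^{-1/2}$ contains $O_\eps(1)$ elements of $\cS$.
\end{Lemma}
\begin{proof}
Fix an integer $r>4/\eps$, and take $F$ and $C$ from Theorem \ref{Joint} with $\kappa=1/r$. Suppose the interval contains more than $\deg F+1$ elements of $\cS$, and let $s$ be the least of them. As $t$ runs over the others, the fractions
\[z(t)=\frac{(t-1)(s+1)}{(t+1)(s-1)}\]
are distinct. We may thus choose $t_1,\ldots,t_r$ among them with $F(z(t_1),\ldots,z(t_r))\neq0$.

The displayed numerator lies between $T^2$ and $4T^2$, and exceeds the denominator by $2(t-s)$. Writing $z(t_j)=a_j/b_j$ in lowest terms, we get
\[a_j\leq4T^2,\qquad0<a_j-b_j\leq\frac{2L}{T^2}a_j.\]
It follows that
\[\rad\Big(\prod_ja_jb_j(a_j-b_j)\Big)\leq(s^2-1)\prod_j\rad(t_j^2-1)(a_j-b_j)\leq4T^2\prod_j4T^{-\eps}a_j.\]
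Theorem \ref{Joint} now gives
\[r\log(T^\eps/4)\leq\frac1r\sum_j\log a_j+\log(4T^2)+C\leq2\log(4T^2)+C.\]
Since $r\eps>4$, this forces $T\ll_\eps1$, and then $|\cS|\ll_\eps1$.
\end{proof}

Covering $[T,2T)$ by intervals of length $L$, we find $|\cS|\ll_\eps T^\eps x^{1/2}$. A solution of \eqref{eq:pell} with $D\leq x$ and $t\in[T,2T)$ has
\[\rad(t^2-1)\leq Du\leq t\sqrt D\leq2Tx^{1/2},\]
so $t\in\cS$. Each $t$ arises from at most $\tau(t^2-1)\ll_\eps T^\eps$ values of $D$. Summing over the powers of two $T\leq x^{1/2+\alpha}$ and renaming $\eps$ gives $S(x,\alpha)\ll_{\alpha,\eps}x^{1/2+\eps}$.

This argument works because a quadratic unit has a single parameter, so any large set of them escapes the exceptional hypersurface $F=0$. A unit of degree $n$ has $n-1$ parameters, and a cluster of them may lie on a subvariety about which we know nothing. We need a form of the argument which applies equally well on every subvariety.

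\section{Derivatives of integer points}\label{sec:der}

A \textit{system} $\cG$ on $\Aff^N$ consists of a non-empty Zariski open set $U\subseteq\Aff^N$, a finite \'etale surjection $U'\to U$, and nowhere vanishing regular functions $g_1,\ldots,g_s$ on $U'$. One should think of the $g_j$ as many-valued algebraic functions on $U$. An \textit{integer point} will mean an element of $U(\QQ)\cap\ZZ^N$.

Let $P$ be an integer point and let $v\in\QQ^N$. At each point $P'\in U'(\Qbar)$ above $P$, the vector $v$ lifts to a unique tangent vector $v'$. Put
\[\cL(P,v)=\left\{\frac{dg_j(v')}{g_j(P')}:\ 1\leq j\leq s,\ P'\text{ above }P\right\}\subset\Qbar.\]
We call $v$ a \textit{derivative of $P$ of size $R$} if
\begin{enumerate}
\item[(D1)] $v\in\ZZ^N$, and $|v_j|\leq R|P_j|$ for $1\leq j\leq N$;
\item[(D2)] $|\lambda|\leq R$ for every $\lambda\in\cL(P,v)$;
\item[(D3)] $|\lambda|_p\leq p$ for every $\lambda\in\cL(P,v)$ and every prime $p$.
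\end{enumerate}
Condition (D3) imitates the fact that a logarithmic derivative has only simple poles. For example, take $N=1$ and the single function $g=t^2-1$. If $t$ satisfies \eqref{eq:pell}, then (D3) forces $u$ to divide $2v$, so $t$ has $O(R\sqrt D)$ derivatives of size $R\geq1$.

We shall produce derivatives from the following result. It is the case of rational points over $\QQ$ in \cite[Conjecture 2.3]{V2}, and is contained in \cite[Theorem A]{O}.

\begin{Theorem}[Vojta's truncated inequality]\label{Vojta}
Let $X$ be a smooth, projective, geometrically irreducible variety over $\QQ$. Let $E$ be a reduced simple normal crossings divisor and $A$ an ample divisor on $X$, and let $\eps>0$. Fix a smooth projective model $\cX$ of $X$ over $\ZZ[1/m_0]$, for some $m_0\geq1$, and let $\cE$ be the closure of $E$ in $\cX$. There are a proper closed subset $Z\subset X$ containing $E$, and a constant $C$, such that every $P\in X(\QQ)\setminus Z$ satisfies
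\[h_{K_X+E}(P)\leq\sum_{p\in\Pi(P)}\log p+\eps h_A(P)+C.\]
Here $\Pi(P)$ is the set of primes $p\nmid m_0$ for which the reduction of $P$ modulo $p$ lies on $\cE$.
\end{Theorem}

The next lemma says that, on a variety of large dimension, most integer points have a small non-zero derivative which is tangent to the variety and holds a few chosen coordinates constant.

\begin{Lemma}\label{Existence}
Let $\cG$ be a system on $\Aff^N$, let $\delta>0$, and let $J\subseteq\{1,\ldots,N\}$ have $k$ elements. Let $W$ be a geometrically irreducible closed subvariety of $U$ of dimension
\[d>k+\frac{k+1}{\delta}.\]
There is a proper closed subset $Z\subset W$ with the following property. If $B\geq1$ and $P\in W\setminus Z$ is an integer point with $|P|\leq B$, then $P$ has a non-zero derivative $v\in T_PW$ of size $B^\delta$ such that $v_j=0$ for all $j\in J$.
\end{Lemma}
\begin{proof}
Constants in this proof may depend on $\cG$, $W$, $J$ and $\delta$, but not on $P$ or $B$. We construct a lattice of derivatives in $T_PW$, bound its covolume, and apply the pigeonhole principle.

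\textit{A compactification.} Let $W^\circ\subseteq W$ be a smooth dense open set on which each coordinate function $x_j$ is either identically zero or nowhere zero. By resolution of singularities, $W^\circ=X\setminus E$ for a smooth projective variety $X$ and a simple normal crossings divisor $E$, and we may arrange that the inclusion $W^\circ\subseteq\Aff^N$ extends to a morphism $\phi:X\to\PP^N$. If $x_j$ is not identically zero, then $dx_j/x_j$ is a global section of $\Omega^1_X(\log E)$.

Let $e$ be the degree of $U'\to U$. For $1\leq i\leq e$, let $\omega_{j,i}$ be the $i$-th elementary symmetric function of the $e$ branches of $dg_j/g_j$. This is a section of $\Sym^i\Omega^1$ on $W^\circ$, defined over $\QQ$. For $v\in T_PW^\circ$, the elements of $\cL(P,v)$ are the roots of the polynomials
\begin{equation}\label{eq:charpoly}
T^e-\omega_{j,1}(v)T^{e-1}+\cdots+(-1)^e\omega_{j,e}(v),\qquad1\leq j\leq s.
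\end{equation}
We claim that $\omega_{j,i}$ is a global section of $\Sym^i\Omega^1_X(\log E)$. Near a general complex point of a component of $E$, choose coordinates in which $E$ is $z_1=0$. Away from $E$ the cover is a disjoint union of covers $z_1=w^m$. On each of them, $g_j$ is an integer power of $w$ times a nowhere vanishing holomorphic function of $w,z_2,\ldots,z_d$. Hence every branch of $dg_j/g_j$ has bounded coefficients in the frame $dz_1/z_1,dz_2,\ldots,dz_d$. So $\omega_{j,i}$ has no pole along $E$ as a section of $\Sym^i\Omega^1_X(\log E)$, which proves the claim.

Choose $m_0$ so that, over $\ZZ[1/m_0]$, the variety $X$ has a smooth projective model $\cX$, the closure $\cE$ of $E$ has relative simple normal crossings, and $\phi$ and all the $\omega_{j,i}$ extend to $\cX$. Let $\cT$ be the dual of $\Omega^1_{\cX}(\log\cE)$. On $W^\circ$ it is the tangent bundle.

\textit{A lattice.} Let $P\in W^\circ$ be an integer point. It extends to a section $\overline P$ of $\cX$. For $p\nmid m_0$, let
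\[L_p=\overline P^*\cT\otimes\ZZ_p\subset T_PW\otimes\QQ_p.\]
For $p\mid m_0$, partition $X(\QQ_p)$, once and for all, into finitely many compact open sets, each contained in a Zariski open set on which we have chosen a frame of $\cT$. Let $L_p$ be the $\ZZ_p$-span of the relevant frame at $P$. Finally, fix a continuous Euclidean norm $\|\cdot\|$ on $\cT$ over the compact set $X(\RR)$.

The set $L$ of $v\in T_PW$ lying in every $L_p$ is a lattice of rank $d$. The determinants of our local norms form an adelic metric on $\det\cT=\cO(-K_X-E)$, and such a metric computes the height up to $O(1)$; see \cite[\S2.7]{BG}. The exterior product of a basis of $L$ has norm $1$ at every prime and norm $\covol(L)$ at infinity. Therefore
\begin{equation}\label{eq:covol}
\log\covol(L)=h_{K_X+E}(P)+O(1).
\end{equation}

We enlarge $L$ at each $p\in\Pi(P)$. Take \'etale coordinates $z_1,\ldots,z_d$ on $\cX$ near the reduction of $P$, in which $\cE$ is $z_1\cdots z_q=0$ and $p$ divides $z_1(P)$. Writing $\partial_i=\partial/\partial z_i$, a basis of $L_p$ is
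\[z_1(P)\partial_1,\ \ldots,\ z_q(P)\partial_q,\ \partial_{q+1},\ \ldots,\ \partial_d.\]
Let $L_p'$ be obtained by dividing the first basis vector by $p$. For $p\notin\Pi(P)$ put $L_p'=L_p$. Then for every $p\nmid m_0$,
\begin{equation}\label{eq:inclusions}
pL_p'\subseteq L_p\qquad\text{and}\qquad L_p'\subseteq\overline P^*T_{\cX}\otimes\ZZ_p,
\end{equation}
where $T_{\cX}$ is the ordinary relative tangent bundle. The lattice $L'$ defined by the $L_p'$ contains $L$ with index $\prod_{p\in\Pi(P)}p$.

Fix an ample divisor $A$ on $X$. Since $\phi$ is birational onto its image, $\phi^*\cO(1)$ is big. Hence there is a constant $c>0$ such that $h_A(P)\leq c\log B+O(1)$ for all integer points with $|P|\leq B$ outside a proper closed subset. By \eqref{eq:covol} and Theorem \ref{Vojta} with $\eps=1/c$, we conclude that outside a proper closed subset of $W$,
\begin{equation}\label{eq:smallcovol}
\covol(L')\ll B.
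\end{equation}

\textit{The lattice consists of derivatives.} Let $v\in L'$ and $p\nmid m_0$. Since $P$ has integer coordinates, the section $\phi\circ\overline P$ lies in the affine chart $\Aff^N$. The second inclusion in \eqref{eq:inclusions} then shows that the coordinates of $v$ are $p$-integral. By the first inclusion, the polynomials \eqref{eq:charpoly} formed with $pv$ have $p$-integral coefficients. So $|\lambda|_p\leq p$ for all $\lambda\in\cL(P,v)$.

For $p\mid m_0$, the forms $\omega_{j,i}$ and $dx_j/x_j$ are bounded on $L_p$, uniformly in $P$, by compactness. There is thus a fixed power $m_1$ of $m_0$ such that they all take $p$-integral values on $m_1L_p$. Put $\Lambda=m_1L'$. Every $v\in\Lambda$ lies in $\ZZ^N$ and satisfies (D3). Here we use that $P_j$ is an integer, and that $v_j=0$ if $x_j$ vanishes on $W$.

At the real place, compactness gives $|\omega_{j,i}(v)|\ll\|v\|^i$ and $|v_j|\ll\|v\||P_j|$. The first bound shows that the roots of \eqref{eq:charpoly} are $O(\|v\|)$. Consequently there is a constant $C_1$ such that every $v\in\Lambda$ is a derivative of $P$ of size $C_1\|v\|$.

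\textit{Pigeonholing.} By \eqref{eq:smallcovol} and averaging over translates, some ball of diameter $B^\delta/C_1$ contains $\gg B^{\delta d-1}$ points of $\Lambda$. The difference of any two of them is a derivative of size $B^\delta$, so its coordinates are integers of modulus at most $B^{1+\delta}$. The coordinates indexed by $J$ therefore take at most $(2B^{1+\delta})^k$ values on these points. By hypothesis $\delta d-1>k(1+\delta)$. So if $B$ exceeds a constant $B_0$, two distinct points agree in these coordinates, and their difference is the required $v$. To deal with $B\leq B_0$, we add to $Z$ the finitely many integer points of $W$ with $|P|\leq B_0$.
\end{proof}

\section{Counting points with few derivatives}\label{sec:count}

Throughout this section we fix a system $\cG$ on $\Aff^N$ and a number $\delta\in(0,1]$. Our aim is the following estimate, which has no exceptional set.

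\begin{Theorem}\label{Counting}
Let $B\geq2$ and $V\geq1$. The number of integer points $P$ with $|P|\leq B$ which have at most $V$ derivatives of size $B^\delta$ is $O_{\cG,\delta}(V\log B)$.
\end{Theorem}

Given $B\geq2$, a positive integer $\ell$ and a vector $a\in\ZZ^N$, call an integer point $P$ \textit{rigid} if $|P|\leq B$ and no non-zero derivative $v$ of $P$ of size $B^\delta$ satisfies $a\cdot v\equiv0\pmod\ell$.

\begin{Lemma}\label{Rigid}
Let $B\geq2$ and $1\leq\ell\leq B^{N+1}$, and let $a_1,\ldots,a_N,b\in\{0,\ldots,\ell-1\}$. The number of rigid points $P$ with $a\cdot P\equiv b\pmod\ell$ is $O_{\cG,\delta}(1)$.
\end{Lemma}
\begin{proof}
Write $\cS(B,a,b,\ell)$ for the set of these points. Put $k=N+2$ and $\delta'=\delta/(N+1)$, and fix an integer $r>k+(k+1)/\delta'$. Consider the affine space with coordinates
\[(a,\ b,\ \ell,\ P^{(1)},\ldots,P^{(r)},\ y_1,\ldots,y_r),\]
where $a$ and each $P^{(i)}$ have $N$ components. Let $\widetilde U$ be the open set on which every $P^{(i)}$ lies in $U$. It carries a system $\widetilde\cG$, whose cover is the fibre product of the $r$ pullbacks of $U'$, and whose functions are the pullbacks of the $g_j$ from each of the $r$ factors. If $\widetilde v$ is a derivative of size $R$ for $\widetilde\cG$, then its block $v^{(i)}$ is a derivative of $P^{(i)}$ of size $R$ for $\cG$.

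Let $\Sigma\subset\widetilde U$ be the set of all integer points obtained as follows. Choose any $B,a,b,\ell$ as in the statement, choose $P^{(1)},\ldots,P^{(r)}\in\cS(B,a,b,\ell)$ with repetitions allowed, and define the integers $y_i$ by
\begin{equation}\label{eq:hash}
a\cdot P^{(i)}-b=\ell y_i,\qquad1\leq i\leq r.
\end{equation}
Since $|y_i|\leq NB+1$, every coordinate of such a point has modulus at most $B^{N+1}$. The set $\Sigma$ depends only on $\cG$ and $\delta$.

We claim that the Zariski closure of $\Sigma$ in $\widetilde U$ has dimension less than $r$. Otherwise it has a geometrically irreducible component $W$ of dimension at least $r$. The points of $\Sigma$ on $W$ are dense in $W$, so $W$ is defined over $\QQ$ and the equations \eqref{eq:hash} hold on $W$. Apply Lemma \ref{Existence} to $\widetilde\cG$, $W$ and $\delta'$, with $J$ indexing the $k$ coordinates $a,b,\ell$. Pick a point of $\Sigma\cap W$ outside the exceptional set, and let $B$ be a value from which it arises. This point has a non-zero derivative $\widetilde v$, tangent to $W$, of size $(B^{N+1})^{\delta'}=B^\delta$, whose components along $a$, $b$ and $\ell$ are zero.

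Let $w_i\in\ZZ$ be the component of $\widetilde v$ along $y_i$. Differentiating \eqref{eq:hash} gives
\[a\cdot v^{(i)}=\ell w_i.\]
Since $P^{(i)}$ is rigid, $v^{(i)}=0$, and then $w_i=0$ as well. This holds for each $i$, so $\widetilde v=0$. This contradiction proves the claim.

It follows that for each $j\leq N$ there is a non-zero polynomial $F_j$ in $r$ variables, depending only on $\cG$ and $\delta$, such that $F_j(P^{(1)}_j,\ldots,P^{(r)}_j)=0$ on $\Sigma$. Now fix $B,a,b,\ell$, and let $\cS_j$ be the set of $j$-th coordinates of the points of $\cS(B,a,b,\ell)$. Then $F_j$ vanishes on $\cS_j^r$, so $|\cS_j|\leq\deg F_j$. Hence $|\cS(B,a,b,\ell)|\leq\prod_j\deg F_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Counting}]
Let $\cP$ be the set of points to be counted. As $|\cP|\leq(3B)^N$, we may assume that $B$ is large and that $V\leq B^N$. Put $Q=C_2V\log B$, where $C_2$ is a large absolute constant, so that $2Q\leq B^{N+1}$. Choose a prime $\ell\in(Q,2Q]$ uniformly at random, and then choose $a\in\{0,\ldots,\ell-1\}^N$ uniformly at random.

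Let $P\in\cP$, and let $v$ be a non-zero derivative of $P$ of size $B^\delta$. By (D1) we have $|v|\leq B^2$, so at most $2\log B/\log Q$ primes greater than $Q$ divide every coordinate of $v$. There are $\gg Q/\log Q$ choices for $\ell$. If $\ell$ does not divide every coordinate of $v$, then $a\cdot v$ is uniformly distributed modulo $\ell$. The probability that $a\cdot v\equiv0\pmod\ell$ is therefore $O(\log B/Q)$, which is at most $1/(2V)$ when $C_2$ is large enough.

Summing over the at most $V$ choices of $v$, we see that each $P\in\cP$ is rigid with probability at least $1/2$. Fix $\ell$ and $a$ for which at least half of the points of $\cP$ are rigid. Applying Lemma \ref{Rigid} to each of the $\ell$ values of $b$ gives $|\cP|\ll_{\cG,\delta}\ell\ll V\log B$.
\end{proof}

\section{Derivatives of units}\label{sec:units}

Fix $n\geq2$ and a sign $\sigma\in\{1,-1\}$. To a point $P\in\Aff^{n-1}$ attach the polynomial
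\[f_P(T)=T^n+P_1T^{n-1}+\cdots+P_{n-1}T+\sigma.\]
Let $U$ be the open set on which $f_P$ has distinct roots, and let $U'\to U$ be the finite \'etale cover whose points are the orderings $(\eta_1,\ldots,\eta_n)$ of these roots. The functions
\[\eta_i\quad(1\leq i\leq n)\qquad\text{and}\qquad\eta_i-\eta_j\quad(1\leq i<j\leq n)\]
vanish nowhere on $U'$, and so define a system $\cG_{n,\sigma}$. The next lemma bounds the number of derivatives in terms of the discriminant of the field, however large the discriminant of the polynomial may be.

\begin{Lemma}\label{FewDerivatives}
Suppose that $P\in\ZZ^{n-1}$ and that $f_P$ is irreducible. Let $\eta$ be a root of $f_P$, and put $K=\QQ(\eta)$. For $R\geq1$, the point $P$ has $O_n(R^n|\Delta_K|^{1/2})$ derivatives of size $R$ with respect to $\cG_{n,\sigma}$.
\end{Lemma}
\begin{proof}
Write $f=f_P$. Given a derivative $v$ of size $R$, put
\[h(T)=v_1T^{n-1}+\cdots+v_{n-1}T\in\ZZ[T],\qquad\theta=-\frac{h(\eta)}{f'(\eta)}\in K.\]
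Since $\deg h<n$, the element $\theta$ determines $v$. Differentiating the equation $f(\eta_i)=0$ in the direction $v$ shows that $d\eta_i$ takes the value $\theta_i=-h(\eta_i)/f'(\eta_i)$ on the lift of $v$. The $\theta_i$ are the conjugates of $\theta$, and (D2) and (D3) give
\begin{equation}\label{eq:theta}
|\theta_i/\eta_i|\leq R,\qquad|\theta_i-\theta_j|_p\leq p\,|\eta_i-\eta_j|_p
\end{equation}
for all $i$, $j$ and $p$.

We claim that $|n!\,\theta_i|_p<p$ for every $i$ and $p$. Let $\cO$ be the valuation ring of $|\cdot|_p$ in $\Qbar$, and let
\[I=\{j:|\eta_j-\eta_i|_p<1\}.\]
Factor $f=f_1f_2$ in $\cO[T]$, where $f_1=\prod_{j\in I}(T-\eta_j)$. The resultant of $f_1$ and $f_2$ is a unit of $\cO$, so $f_2$ is invertible modulo $f_1$. Hence $h\equiv qf_2\pmod{f_1}$ for some $q\in\cO[T]$ of degree less than $|I|$. Then
\[\sum_{j\in I}\theta_j=-\sum_{j\in I}\frac{q(\eta_j)}{f_1'(\eta_j)}.\]
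By Lagrange interpolation, the sum on the right is the coefficient of $T^{|I|-1}$ in $q$, so it lies in $\cO$. Also, \eqref{eq:theta} gives $|\theta_i-\theta_j|_p<p$ for $j\in I$. Therefore
\[|I|\,\theta_i=\sum_{j\in I}\theta_j+\sum_{j\in I}(\theta_i-\theta_j)\]
has $p$-adic absolute value less than $p$. As $|I|$ divides $n!$, the claim follows.

Since $\eta$ is a unit, $|\eta_i|_p=1$ for all $i$ and $p$. So every conjugate $\beta'$ of $\beta=n!\,\theta/\eta$ satisfies $|\beta'|\leq n!R$, and $|\beta'|_p<p$ for all $p$. The map $v\mapsto\beta$ is injective, and Lemma \ref{DualCount} completes the proof.
\end{proof}

\section{The proof of Theorem \ref{MainThm}}

Put $\delta=\min\{1,\eps/(2n)\}$. A unit counted by $M_n(x,B)$ has minimal polynomial $f_P$ for some sign $\sigma$ and some $P\in\ZZ^{n-1}$ with $|P|\leq B$. At most $n$ units give the same pair $(\sigma,P)$. By Lemma \ref{FewDerivatives}, the point $P$ has at most
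\[V=C_nB^{n\delta}x^{1/2}\]
derivatives of size $B^\delta$, where $C_n\geq1$ depends only on $n$. Applying Theorem \ref{Counting} to the two systems $\cG_{n,1}$ and $\cG_{n,-1}$, we obtain
\[M_n(x,B)\ll_{n,\eps}x^{1/2}B^{\eps/2}\log B\ll_\eps x^{1/2}B^\eps.\]
This proves Theorem \ref{MainThm}.

\begin{proof}[Proof of Corollary \ref{Hooley}]
Suppose $D$ is counted by $S(x,\alpha)$. The unit $\eta_D=t+u\sqrt D$ has minimal polynomial $T^2-2tT+1$, so its height is at most $2x^{1/2+\alpha}$. It generates a field of discriminant at most $4x$. Since $D$ divides $t^2-1$, a given unit arises from $O_{\alpha,\eps}(x^\eps)$ values of $D$. Theorem \ref{MainThm} with $n=2$ now gives $S(x,\alpha)\leq x^{1/2+o(1)}$. In the other direction, if $D=t^2-1$ then $\eta_D=t+\sqrt D$, which is at most $D^{1/2+\alpha}$ once $t$ is large. Hence $S(x,\alpha)\gg x^{1/2}$ for large $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Fields}]
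An $S_n$-field has no subfields other than itself and $\QQ$, so each of its units other than $\pm1$ generates it. The number of fields in question is therefore at most $M_n(x,x^A)\ll_{n,A,\eps}x^{1/2+\eps}$. Bhargava, Shankar and Wang \cite{BSW} proved that, for large $x$, there are $\gg_nx^{1/2+1/n}$ $S_n$-fields with $|\Delta_K|\leq x$. Dividing the first bound by the second gives the result.
\end{proof}

\end{document}
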